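# Two essential resources can support any number of species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Smith asked how many species can survive on two essential resources in a chemostat. At equilibrium there are generically at most two, and sustained oscillations have been thought to require a third resource. We show that there is no bound, in the standard model with Monod kinetics, Liebig's law of the minimum, constant yields, constant supply and a common dilution rate. First we give a four-species system with integer parameters. It has a unique uninvadable equilibrium, which is stable, and yet an open set of orbits converges to a heteroclinic cycle. We then prove that for every $n\ge4$ there is an open set of parameters for which $n$ species coexist on an asymptotically stable periodic orbit. Their maximal growth rates can be arbitrarily close to one another. The periodic orbit bifurcates from a heteroclinic cycle, and an extension lemma adds the remaining species one at a time.

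## 1 Introduction

Competition of $n$ species for two essential resources $S$ and $R$ is described by

$$
\begin{aligned}
\dot S&=D(S^0-S)-\sum_i a_iG_iN_i, &\qquad \dot N_i&=N_i(G_i-D),\\
\dot R&=D(R^0-R)-\sum_i b_iG_iN_i, & G_i&=m_i\min\Bigl\{\frac{S}{K_i+S},\frac{R}{L_i+R}\Bigr\},
\end{aligned}\tag{1}
$$

where all parameters are positive. The model goes back to León and Tumpson (1975) and underlies the resource-ratio theory of Tilman (1982). Each species has an L-shaped zero-growth curve $\{G_i=D\}$ in the resource plane. Three such curves generically have no common point, so an equilibrium carries at most two species. The theory predicts that the community settles at an equilibrium which no absent species can invade.

The case $n=2$ was analysed by Hsu, Cheng and Hubbell (1981) and by Butler and Wolkowicz (1987). Li and Smith (2001) took up general $n$, under the title *How many species can two essential resources support?* They gave conditions under which one or two species win, and showed that for $n=3$ and nondegenerate parameters the solutions converge to equilibria. We know of no answer to their question for $n\ge4$.

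Coexistence beyond the equilibrium bound has been found with more resources. Huisman and Weissing (1999) observed it numerically for three or more, and Huisman et al. (2001) simulated large communities on three. Li and Smith (2003) obtained periodic coexistence of four species on three resources. In a different model, Armstrong and McGehee (1976) made any number of species coexist on four resources.

Our first result shows that the equilibrium prediction already fails for two resources.

**Theorem 1.1.** *Let $n=4$, $D=1$, $S^0=R^0=60$, $m_i=2$ for all $i$, and*

$$
K=(1,9,16,15),\quad L=(16,15,1,9),\quad a=(50,12,44,45),\quad b=(44,45,50,12).
$$

*(a) Exactly one equilibrium of (1) cannot be invaded. It carries species 2 and 4, and it is asymptotically stable.*

*(b) The single-species equilibria form a heteroclinic cycle $\Gamma:E_1\to E_2\to E_3\to E_4\to E_1$.*

*(c) There is a nonempty open set of positive states whose orbits converge to $\Gamma$ and have all four $E_k$ as limit points.*

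*These statements persist under small changes of all parameters.*

Along these orbits each species comes arbitrarily close to extinction. The main result gives coexistence with all densities bounded away from zero.

**Theorem 1.2.** *Let $n\ge4$, and let $J\subset(1,\infty)$ be a nonempty open interval. There is a nonempty open set of parameters, with $m_i/D\in J$ for all $i$, for which (1) has an orbitally asymptotically stable periodic orbit on which all $n$ species are positive.*

So the answer to the question of Li and Smith is: any number.

**Corollary 1.3.** *Let $h\ge2$ and $n\ge\max\{4,h\}$. In the analogue of (1) with $h$ essential resources, $n$ species can coexist on an asymptotically stable periodic orbit along which each resource is at some time the only limiting resource of some species.*

**The ecology.** In Theorem 1.1, species 1 and 2 are limited by $R$ when alone, and species 3 and 4 by $S$. One round of $\Gamma$ runs as follows.

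- Species 2 needs less $R$ than species 1 and replaces it. It consumes little $S$, so $S$ accumulates.
- Both 3 and 4 can now invade. Species 4 would form the stable pair with 2, but it is slowed down by the shortage of $R$.
- Species 3 arrives first and depletes $R$, which removes species 2.
- The same events repeat with the two resources exchanged.

**Method.** The starting point is the counterexample of Beldiman and Halanay (2026) to the Hofbauer–Kon–Saito conjecture. They defeat a criterion for coexistence by arranging a closed chain of invasions on the boundary. They prove each connection inside a face that has no interior equilibrium and no cycle of invasions, and they read off attraction from the characteristic matrix of Hofbauer (1994). We apply this plan to a principle of exclusion.

Three further steps are needed. First, our cycle is not simple, because two species invade at $E_2$ and at $E_4$, so we must track which of them arrives first. That such cycles can attract large sets is known from Melbourne (1991) and Brannath (1994). Second, we make the characteristic matrix singular and bifurcate a periodic orbit from the cycle. This is a resonance bifurcation (Scheel and Chossat, 1992; see also Wang, Wu and Ruan, 2012), and the work lies in making the new orbit stable. Third, we add species by bifurcation from a periodic orbit, as Butler and Waltman (1981) did for a second predator. Lemma 3.2 shows that this step can be repeated indefinitely without losing stability.

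**Remarks on the scope.**

(i) In view of the three-species result of Li and Smith, four is the least number of species for which either theorem can hold. Our proofs do not use that result.

(ii) The stability in Theorem 1.2 is local. We do not estimate the size of the basin or of the parameter set.

(iii) No step depends on numerical computation.

## 2 Preliminaries

**Mass balance and invasion rates.** The vector

$$Z=(S^0-S-a\cdot N,\;R^0-R-b\cdot N)$$

satisfies $\dot Z=-DZ$. So solutions are bounded and their limit sets lie in $\{Z=0\}$. The *characteristic matrix* of a cycle of single-species equilibria is $C=(c_{kj})$, where $c_{kj}$ is the growth rate of species $j$ at the $k$th equilibrium. Indices along a cycle are taken mod 4.

**The reduced system.** Theorem 1.2 is proved in a limit in which the resources vary little and the total biomass is nearly constant. Fix $q>1$, numbers $\alpha_i\in(0,1)$, and real numbers $\lambda_i,\mu_i,e_i$. Put

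$$
d=r-s,\qquad \zeta_i=\mu_i-\lambda_i,\qquad
\gamma_i(s,r)=\min\{s-\lambda_i,\,r-\mu_i\}=r-\mu_i-(d-\zeta_i)_+,
$$

and $g_i=\alpha_i\gamma_i$. On the simplex $\Delta=\{x\ge0:\sum x_i=1\}$ consider

$$
\dot x_i=x_ig_i(s,r),\qquad\text{where}\quad r-qs=e\cdot x,\quad \sum_i x_ig_i(s,r)=0. \tag{2}
$$

The function $H(x,s)=\sum_i x_ig_i(s,qs+e\cdot x)$ increases in $s$ with slope at least $\min\alpha_i$. So the two constraints define $s$, $r$ and $d$ as Lipschitz functions of $x$.

Species $i$ changes its limiting resource on the *switching set* $\{d=\zeta_i\}$. This is the zero set of

$$\psi_i(x)=H\bigl(x,(\zeta_i-e\cdot x)/(q-1)\bigr).$$

Each $g_j$ is affine on the line $d=\zeta_i$, so $\psi_i$ is a polynomial. It equals $\zeta_i-d(x)$ times a factor lying between two positive constants. Between the switching sets, $s$ and $r$ are rational functions whose denominators are positive on all of $\Delta$.

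**Regular orbits.** We call a nonconstant periodic orbit of (2) in the interior of $\Delta$ *regular* if:

- (R1) the $\zeta_i$ are distinct, and $\frac{d}{dt}\psi_i(x(t))\ne0$ whenever $\psi_i(x(t))=0$;
- (R2) the derivative of its return map has spectral radius less than 1;
- (R3) $d<\zeta_1$ along the orbit, and neither $r$ nor $d$ is constant on any time interval.

Sections are always taken off the switching sets. Under (R1) the orbit consists of finitely many closed analytic arcs. The return map is a composition of analytic transition maps, so it is analytic in the point and the parameters. Since the vector field is continuous, first derivatives are given by the usual variational equation, with piecewise continuous coefficients.

**Proposition 2.1.** *Suppose that (2) has a regular orbit. Then, for a nonempty open set of parameters, (1) has an orbitally asymptotically stable periodic orbit with all species positive. On this set, $m_i/D$ can be taken arbitrarily close to $1/(1-\alpha_i)$.*

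This is a singular perturbation result in the spirit of Tikhonov (1952). The vector field is not smooth, so we prove it in Appendix A.

## 3 A connection lemma and an extension lemma

**Lemma 3.1.** *Consider (1) on $\{Z=0\}$ with only species $k$ and $k+1$ present. Suppose that both grow at $N=0$, that no equilibrium carries both, that the field is smooth near $E_k$ and $E_{k+1}$, and that $c_{k,k+1}>0>c_{k+1,k}$. Then every orbit with $N_{k+1}>0$ converges to $E_{k+1}$. A compact invariant set not containing $N=0$ is contained in the union of $E_k$, $E_{k+1}$ and the unique orbit from $E_k$ to $E_{k+1}$.*

*Proof.* The system is planar and Lipschitz. Its equilibria are the source $0$, the saddle $E_k$ and the sink $E_{k+1}$. There is no periodic orbit, since it would enclose an equilibrium. The stable set of $E_k$ lies in the $N_k$-axis, so $E_k$ has no homoclinic orbit. A limit set containing a source or a sink is a single point. By the Poincaré–Bendixson theorem, every bounded half-orbit therefore converges to an equilibrium. Both claims follow, since the unstable manifold of $E_k$ has exactly one branch with $N_{k+1}>0$. ∎

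**Lemma 3.2 (Extension lemma).** *Suppose that (2) has a regular orbit with $n$ species, and let $J'\subset(0,1)$ be a nonempty open interval. Then one can add a species with $\alpha_{n+1}\in J'$ so that the enlarged system has a regular orbit. This orbit crosses the new switching set and all those crossed by the old orbit.*

The new species resembles species 1, except that it becomes limited by $S$ for a short time near the maximum of $d$.

*Proof.* Let $T$ be the period and $d^*$ the maximum of $d$ on the orbit. By (R1) and (R3), the set $\mathcal M$ of times in a period at which $d=d^*$ is finite, and $d^*$ is none of the $\zeta_i$. Choose a section $\Sigma$ through a point $x(0)$ with $d(0)<d^*$. For all $\zeta<d^*$ close to $d^*$, we have $d(0)<\zeta$, the number $\zeta$ differs from every $\zeta_i$, and $d$ crosses $\zeta$ transversally.

*1. Coordinates.* Give the new species the rate $g=\alpha\bigl(r-\mu-(d-\zeta)_+\bigr)$ and the coefficient $e_{n+1}=1/\nu$. Write the enlarged state as $((1-\nu\omega)x,\nu\omega)$ with $x\in\Delta$. With sums over $j\le n$, the system becomes

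$$
\begin{gathered}
\dot x_i=x_i\Bigl(g_i-\sum x_jg_j\Bigr),\qquad \dot\omega=\omega g,\\
r-qs=(1-\nu\omega)\,e\cdot x+\omega,\qquad (1-\nu\omega)\sum x_jg_j+\nu\omega g=0 .
\end{gathered}\tag{3}
$$

These equations make sense for small $\omega$ and $\nu$ of either sign, including $\nu=0$. They describe $n+1$ positive species when $\nu\omega>0$, and they reduce to (2) when $\omega=0$. Along the old orbit, $g$ has mean zero for exactly one value $\mu=\mu_\zeta$.

*2. Bifurcation.* Fix $\alpha$ and $\zeta$. The return map of (3) has the form

$$(x,\omega)\mapsto\bigl(\Pi(x,\omega),\ \omega e^{\Phi(x,\omega)}\bigr),\qquad \Phi=\int g\,dt,$$

and is analytic in $(x,\omega,\nu,\mu)$. By (R2), the equation $x=\Pi(x,\omega)$ can be solved locally for $x$. Substituting the solution into $\Phi$ gives a function $\tilde\Phi(\omega,\nu,\mu)$. At $(0,0,\mu_\zeta)$ it vanishes and $\partial_\mu\tilde\Phi=-\alpha T\neq0$. So for all small $(\omega,\nu)$ we can choose $\mu$ near $\mu_\zeta$ with $\tilde\Phi=0$. This gives a periodic orbit of (3).

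Put $\kappa=\partial_\omega\tilde\Phi(0,0,\mu_\zeta)$. The derivative of the return map at the new orbit is

$$
\mathcal A=\begin{pmatrix}\Pi_x&\Pi_\omega\\ \omega\Phi_x&1+\omega\Phi_\omega\end{pmatrix},
\qquad\text{and}\qquad \det(I-\mathcal A)=-\omega\,\det(I-\Pi_x)\,\partial_\omega\tilde\Phi .
$$

As $(\omega,\nu)\to0$, all eigenvalues but one tend to those of the old orbit. The remaining one is therefore $1+\omega(\kappa+o(1))$.

If $\kappa\ne0$, take $\omega$ and $\nu$ small, both with the sign of $-\kappa$. The new orbit is then positive and satisfies (R2). Transversality and the inequality $d<\zeta_1$ persist. Each analytic arc of the new orbit is close to an arc of the old one, on which $r$ and $d$ are nonconstant. So (R1) and (R3) hold as well. It remains to find $\alpha\in J'$ and $\zeta$ with $\kappa\ne0$.

*3. A formula for $\kappa$.* Set $\nu=0$, and write the first equation of (3) as $\dot x=F(x,\omega)$. Neither $F$ nor $d(x,\omega)$ depends on $\alpha,\zeta,\mu$. Since $\dot x_1=\alpha_1x_1(r-\mu_1)$, the integral of $r-\mu_1$ vanishes along any solution segment on which $x$ returns to its initial value. Hence

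$$
\tilde\Phi=\alpha\Bigl[(\mu_1-\mu)\tilde T-\int_0^{\tilde T}(d-\zeta)_+\,dt\Bigr], \tag{4}
$$

where $\tilde T$ is the return time. With $A_\zeta=\{t\in[0,T]:d(t)>\zeta\}$, this gives

$$0\le\mu_1-\mu_\zeta\le (d^*-\zeta)|A_\zeta|/T. \tag{5}$$

For $\varphi\in C[0,T]$, let $X[\varphi]$ and $T_1[\varphi]$ solve the linear problem along the old orbit

$$
\dot X=F_xX+F_\omega\varphi,\qquad X(0)\text{ tangent to }\Sigma,\qquad X(T)+\dot x(0)T_1=X(0).
$$

By (R2) there is a unique solution. The coefficients are bounded, so

$$\|X[\varphi]\|_\infty+|T_1[\varphi]|\le \text{const}\cdot\|\varphi\|_{L^1}. \tag{6}$$

The derivative of $\omega(t)$ with respect to its initial value, taken at $0$, is $\varphi_\zeta(t)=\exp\int_0^tg$. The corresponding derivatives of $x(t)$ and $\tilde T$ are $X[\varphi_\zeta]$ and $T_1[\varphi_\zeta]$. Differentiating (4), and using $d(0)<\zeta$, we get

$$
\frac\kappa\alpha=(\mu_1-\mu_\zeta)\,T_1[\varphi_\zeta]-\int_{A_\zeta}\bigl(d_xX[\varphi_\zeta]+d_\omega\varphi_\zeta\bigr)\,dt. \tag{7}
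$$

The coefficients $d_x$ and $d_\omega$ are continuous near $\mathcal M$. Let $\sigma_S$ and $\sigma_R$ be the sums of $\alpha_jx_j$ over the species with $d>\zeta_j$ and $d<\zeta_j$ respectively. The constraints give $r_\omega-qs_\omega=1$ and $\sigma_Ss_\omega+\sigma_Rr_\omega=0$. Therefore

$$d_\omega=\frac{\sigma_S+\sigma_R}{\sigma_S+q\sigma_R}>0 .$$

*4. $\kappa$ can be made nonzero.* Let $\zeta\uparrow d^*$ along a sequence for which normalised Lebesgue measure on $A_\zeta$ converges weakly. The limit $\pi$ is a probability measure on $\mathcal M$, independent of $\alpha$. Also $\varphi_\zeta\to\varphi^{(\alpha)}=(x_1/x_1(0))^{\alpha/\alpha_1}$ uniformly. By (5)–(7),

$$
-\frac{\kappa}{\alpha|A_\zeta|}\longrightarrow\mathcal L(\varphi^{(\alpha)}),\qquad
\mathcal L(\varphi)=\int\bigl(d_xX[\varphi]+d_\omega\varphi\bigr)\,d\pi .
$$

Suppose that $\mathcal L(\varphi^{(\alpha)})=0$ for all $\alpha\in J'$. This expression is an entire function of $\alpha$, so it also vanishes at $\alpha=0,\alpha_1,2\alpha_1,\dots$. Thus $\mathcal L(f\circ x_1)=0$ for every polynomial $f$, and hence for every continuous $f$.

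Take $0\le f\le1$, equal to 1 on the finite set $x_1(\mathcal M)$, and let its support shrink to that set. The level sets of $x_1$ are finite by (R3), so $\|f\circ x_1\|_{L^1}\to0$. By (6),

$$\mathcal L(f\circ x_1)\to\int d_\omega\,d\pi>0,$$

a contradiction. So $\mathcal L(\varphi^{(\alpha)})\ne0$ for some $\alpha\in J'$, and then $\kappa\ne0$ for a suitable $\zeta$. ∎

## 4 Proof of Theorem 1.1

The growth rate of species $i$ is $G_i-1=(z_i-1)/(z_i+1)$, where $z_i=\min\{S/K_i,R/L_i\}$. Its modulus is at most 1. The system is symmetric under $S\leftrightarrow R$, $1\leftrightarrow3$, $2\leftrightarrow4$.

**(a) Equilibria and invasion rates.** All species grow at $N=0$. At $E_k$ we have $N_k=1$, and the resource levels and growth rates are as follows.

| | $(S,R)$ | $c_{k1}$ | $c_{k2}$ | $c_{k3}$ | $c_{k4}$ |
|---|---|---|---|---|---|
| $E_1$ | $(10,16)$ | $0$ | $1/31$ | $-3/13$ | $-1/5$ |
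| $E_2$ | $(48,15)$ | $-1/31$ | $0$ | $1/2$ | $1/4$ |
| $E_3$ | $(16,10)$ | $-3/13$ | $-1/5$ | $0$ | $1/31$ |
| $E_4$ | $(15,48)$ | $1/2$ | $1/4$ | $-1/31$ | $0$ |

At these points every minimum is attained by only one resource, so the field is smooth nearby.

The zero-growth curves of the pairs $12,23,34,41,13,24$ meet at

$$(9,16),\quad(16,15),\quad(16,9),\quad(15,16),\quad(16,16),\quad(15,15).$$

These points are distinct, so no equilibrium carries three species.

- For the pair $12$, mass balance requires $50N_1+12N_2=51$ and $44N_1+45N_2=44$, so $N_2<0$.
- For the pair $23$, it requires $12N_2+44N_3=44$ and $45N_2+50N_3=45$, so again $N_2<0$.
- The pairs $34$ and $41$ are excluded by symmetry.
- The equilibrium of the pair $13$ is invaded by species 2.

This leaves $N_2=N_4=15/19$, $S=R=15$. There species 1 and 3 have rate $-1/31$. On $\{Z=0\}$, the Jacobian block of species 2 and 4 is $-\frac1{38}\left(\begin{smallmatrix}45&12\\12&45\end{smallmatrix}\right)$. So this equilibrium is asymptotically stable.

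**(b) The connections.** By (a), Lemma 3.1 applies to each pair $\{k,k+1\}$. This gives $\Gamma$.

**(c) Attraction.** Fix a small $\eta>0$. Choose $0<\delta\ll\delta_0<\frac12$ so that on

$$U_k=\{|N_k-1|\le\delta_0,\ N_j\le\delta\ (j\ne k),\ |Z|\le\delta\}$$

all growth rates are within $\eta$ of the $c_{kj}$, and $\dot N_k$ points inwards at $N_k=1\pm\delta_0$. An orbit can then leave $U_k$ only when some $N_j$, $j\ne k$, rises through $\delta$.

By Lemma 3.1, compactness and continuous dependence, there are $t_0>-\log\delta$ and $\delta_1\in(0,\delta)$ with the following property. An orbit starting in $U_k$ with $N_{k+1}=\delta$ and $N_{k+2},N_{k+3},|Z|\le\delta_1$ lies in $U_{k+1}$ at time $t_0$. During this passage each $\ell_j=-\log N_j$ changes by at most $t_0$.

Start in $U_1$ with

$$|Z|\le\delta_1,\qquad \ell_4\le t_0+1,\qquad \ell_2=u,\qquad \ell_3=v\le u, \tag{8}$$

where $u$ is large. The set of such states has nonempty interior. The following values hold up to errors $O(\eta)u+O(1)$.

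- In $U_1$ only species 2 invades. It reaches $\delta$ after time $31u$, and then $\ell_3=v+93u/13$ and $\ell_4=31u/5$. So the orbit passes to $U_2$.
- In $U_2$, species 3 needs time $t_1=2(v+93u/13)$ to reach $\delta$, and $14.3u\le t_1\le16.31u$. Throughout this time $\ell_4\ge31u/5-t_1/4\ge2.12u$. So species 3 arrives before species 4.
- At that moment $\ell_1=t_1/31\in[0.46u,0.53u]$. So the orbit passes to $U_3$.

For $\eta$ small and $u$ large, the orbit thus reaches $U_3$ in a state satisfying the mirror image of (8), with $u$ at least doubled. By induction it visits $U_1,\dots,U_4$ cyclically forever, and the lengths of the visits tend to infinity. Hence every $E_k$ is a limit point.

The same estimates show that the distance from the orbit to the union of the four faces $\{k,k+1\}$ tends to zero, and that $\sum N_j\ge e^{-t_0-1}$. By the last claim of Lemma 3.1, the limit set lies in $\Gamma$.

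Only finitely many strict inequalities on the parameters were used, and symmetry served only to halve their verification. So the conclusions persist under perturbation. ∎

## 5 Proof of Theorem 1.2

Let $J'=\{1-1/m:m\in J\}$, and fix $\alpha,\beta\in J'$ with $\alpha<\beta<\frac32\alpha$. We construct a regular orbit of (2) with four species.

**(a) The system.** Put $\alpha_1=\alpha_2=\alpha$, $\alpha_3=\alpha_4=\beta$, and

$$
\gamma_1=r-1,\qquad\gamma_2=\min\{s+4,r\},\qquad\gamma_3=s-1,\qquad\gamma_4=\min\{s,r+4\},
$$

$$e=\bigl(1+2q,\ -q(p+1),\ -2-q,\ p+1\bigr).$$

Here $q$ will be large and $p$ close to 13. For fixed $q$, the values of $(s,r)$ on $\Delta$ are bounded. So this is a system of the form (2), with $\lambda_1=\mu_3$ so negative that the corresponding branches are never active. The only switching sets are $\{d=\pm4\}$.

At the four vertices of $\Delta$, the pair $(s,r)$ equals

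$$P_1=(-2,1),\qquad P_2=(p+1,0),\qquad P_3=(1,-2),\qquad P_4=(0,p+1).$$

We use the coordinates $y_j=\alpha_j^{-1}\log x_j$, for which $\dot y_j=\gamma_j$. In these coordinates the characteristic matrix is

$$
(c_{kj})=(\gamma_j(P_k))=\begin{pmatrix}0&1&-3&-2\\-1&0&p&4\\-3&-2&0&1\\p&4&-1&0\end{pmatrix}.
$$

**(b) The connections.** Near the edge from vertex $k$ to vertex $k+1$, put

$$\theta=\log(x_{k+1}/x_k),\qquad \chi=\frac{e^\theta}{1+e^\theta},\qquad\Theta=\dot\theta=g_{k+1}-g_k.$$

Substitution into the constraints of (2) verifies the following formulas on the edges.

| edge | $(s,r)$ | $\Theta$ |
|---|---|---|
| $1\to2$ | $(1-\chi)P_1+\chi P_2$ | $\alpha$ |
| $2\to3$ | $\bigl(1+(1-\chi)\Theta/\beta,\ -\chi\Theta/\alpha\bigr)$ | $\dfrac{p+2e^\theta/q}{1/\beta+e^\theta/(q\alpha)}$ |
| $3\to4$ | $(1-\chi)P_3+\chi P_4$ | $\beta$ |
| $4\to1$ | $\bigl(-\chi\Theta/\beta,\ 1+(1-\chi)\Theta/\alpha\bigr)$ | $\dfrac{p+2qe^\theta}{1/\alpha+qe^\theta/\beta}$ |

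So $\Theta>0$ on each closed edge, and the edges form a heteroclinic cycle. On $2\to3$, $\Theta$ decreases from $p\beta$ to $2\alpha$. On $4\to1$, it decreases from $p\alpha$ to $2\beta$.

For $p=13$ and large $q$, the cycle crosses $\{d=\pm4\}$ transversally. No vertex lies on these sets, and on the edges we argue as follows.

- On $1\to2$ and $3\to4$, $d$ is a nonconstant affine function of $\chi$.
- On $4\to1$, $d=1+\Theta\cdot\bigl((1-\chi)/\alpha+\chi/\beta\bigr)$. Both factors are positive with negative derivative.
- On $2\to3$, $-d=1+\Theta\cdot\bigl((1-\chi)/\beta+\chi/\alpha\bigr)$. A crossing requires $\Theta\in[3\alpha,3\beta]$, so $\theta=\log q+O(1)$. There $d\Theta/d\theta$ is bounded away from zero, while $d\chi/d\theta=O(1/q)$.

**(c) The return map.** In this paragraph $q$ is fixed. Near vertex $k$ take the section $\Sigma_k=\{y_{k+1}=y_{k+3}\}$, with coordinates $w=(u,v)=(-y_{k+1},-y_{k+2})$. Put

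$$
\begin{aligned}
w^1=w^3&=(8,15), & M_1=M_3&=\frac1{p+1}\begin{pmatrix}3&1\\3p-9&-4\end{pmatrix},\\
w^2=w^4&=\bigl(\tfrac{39}{14},\tfrac{90}7\bigr), & M_2=M_4&=\begin{pmatrix}-\frac8{3p}&\frac23\\[2pt] \frac{p-3}p&1\end{pmatrix}.
\end{aligned}
$$

For $p=13$ we have $M_kw^k=w^{k+1}$. Given a large number $\Lambda$, call a function *negligible* if both its size and its Lipschitz constant are $O(e^{-c\Lambda})$ for some $c>0$, uniformly for $p$ near 13.

**Lemma 5.1.** *There is $\delta>0$ such that, for $|p-13|\le\delta$ and large $\Lambda$, the flow maps $\{|w-\Lambda w^k|\le\delta\Lambda\}\subset\Sigma_k$ into $\Sigma_{k+1}$ by*

$$w\mapsto M_kw+B_k(p)+\text{negligible},$$

*where $B_k$ is continuous. The orbit segments stay within $O(e^{-c\Lambda})$ of the edge $k\to k+1$.*

*Proof.* Use $\theta$ as time. Its initial value is $\theta_0=-\alpha_{k+1}u+\text{negligible}$. For $j\in\{k+2,k+3\}$ we have $dy_j/d\theta=Q_j(x)$, where $Q_j=\gamma_j/\Theta$ is Lipschitz near the edge. Let $\bar Q_j(\theta)$ be its value on the edge.

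Regard $x$ as a function of $(\theta,y_{k+2},y_{k+3})$. Its distance from the edge point with the same $\theta$, and its derivatives in $y_{k+2},y_{k+3}$, are $O(x_{k+2}+x_{k+3})$. So, as long as $y_{k+2},y_{k+3}\le-\Lambda$ and $\theta=O(\Lambda)$, Gronwall's inequality gives

$$
y_j(\theta)=y_j(\theta_0)+\int_{\theta_0}^\theta\bar Q_j+\text{negligible} \tag{9}
$$

as a function of $(\theta,w)$. At both ends of the edge, $\bar Q_j$ approaches its limit with error $O(e^{-|\theta|})$. For positive $\theta$ of order $\Lambda$ it follows that

$$
y_j(\theta)=y_j(\theta_0)+\frac{c_{kj}}{c_{k,k+1}}\,u+\frac{c_{k+1,j}}{|c_{k+1,k}|}\,\frac\theta{\alpha_k}+B_{kj}(p),\qquad y_k(\theta)=-\frac\theta{\alpha_k}, \tag{10}
$$

up to negligible terms, with $B_{kj}$ continuous.

Up to such terms, the equation $y_k=y_{k+2}$ of $\Sigma_{k+1}$ is affine in $\theta$ with nonzero slope. So it has a unique solution, which is affine in $w$ up to a negligible term. Omitting constants and negligible terms, the new coordinates $(u',v')$ satisfy

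$$
\begin{aligned}
-u'&=-v-3u+pu', & -v'&=-3u+4u' &&(k\text{ odd}),\\
-u'&=-v+\tfrac4pu+\tfrac12u',\qquad & -v'&=-u-\tfrac1pu-\tfrac32u' &&(k\text{ even}).
\end{aligned}
$$

This is $w'=M_kw$.

It remains to justify the bound $y_{k+2},y_{k+3}\le-\Lambda$. While it holds, (9) keeps $(y_{k+2},y_{k+3})$ within $O(1)$ of a broken line with one corner, at $\theta=0$. For $p=13$ and $w=\Lambda w^k$, its start, corner and end are $-\Lambda$ times

$$
(15,8),\ (39,24),\ \bigl(\tfrac{39}{14},\tfrac{90}7\bigr)\quad(k\text{ odd}),\qquad
\bigl(\tfrac{90}7,\tfrac{39}{14}\bigr),\ (12,3),\ (8,15)\quad(k\text{ even}).
$$

All entries exceed 2. So, for small $\delta$, the bound holds until the orbit has passed $\Sigma_{k+1}$. ∎

After shrinking $\delta$, the return map to $\Sigma_1$ is therefore

$$
\Pi(w)=M^2w+B(p)+\text{negligible},\qquad M=M_2M_1=\frac1p\begin{pmatrix}2p-8&-\frac83\\3p-9&-3\end{pmatrix}, \tag{11}
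$$

with $B$ continuous. The eigenvalues of $M$ are the roots of $p\rho^2-(2p-11)\rho+2$. For $p=13$ they are $1$ and $\frac2{13}$. The eigenvalue 1 has right eigenvector $w^1$ and left eigenvector $l=(6,-1)$, with $l\cdot w^1=33$. The polynomial takes the value $13-p$ at $1$. So its larger root $\rho(p)$ is less than 1 when $p$ is slightly less than 13.

**(d) The direction of bifurcation.** We claim that $l\cdot B(13)>0$ for large $q$. Let $p=13$ and $V=3(y_2+y_4)-y_1-y_3$. Then

$$\dot V=W:=2(r+s+1)-3(|r-s|-4)_+,$$

and $W$ vanishes at all four $P_k$. So the integral $I_k=\int_{-\infty}^\infty (W/\Theta)\,d\theta$ along the edge $k\to k+1$ converges.

By Lemma 5.1, the change of $V$ in one revolution from $\Lambda w^1$ tends to $\sum I_k$ as $\Lambda\to\infty$. On $\Sigma_1$ we have $V=-l\cdot w+\text{negligible}$, and $lM=l$. Hence

$$l\cdot B(13)=-(I_1+I_2+I_3+I_4).$$

By the table in (b), $I_1$ and $I_3$ do not depend on $q$. On the other two edges, $W/\Theta$ is a Lipschitz function of $(\chi,\Theta)$ that does not depend on $q$. Each of $\chi$ and $\Theta$ differs from a step function of $\theta$ by an error whose $L^1$ norm is independent of $q$. The step of $\chi$ is at $0$. The step of $\Theta$ is at $\log q$ on $2\to3$, and at $-\log q$ on $4\to1$. After replacing $\chi$ and $\Theta$ by these step functions, the integrand vanishes except between the two steps. There it takes the following values.

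- On $2\to3$: $\chi=1$, $\Theta=13\beta$, $(s,r)=(1,-13\beta/\alpha)$, and $W/\Theta=1/\beta-5/\alpha$.
- On $4\to1$: $\chi=0$, $\Theta=2\beta$, $(s,r)=(0,1+2\beta/\alpha)$, and $W/\Theta=2/\beta+2/\alpha$.

Therefore

$$
l\cdot B(13)=3\Bigl(\frac1\alpha-\frac1\beta\Bigr)\log q+O(1)\qquad(q\to\infty). \tag{12}
$$

Since $\alpha<\beta$, the claim follows. Fix $q$ so large that the claim and the transversality in (b) both hold.

**(e) The periodic orbit.** Let $p\uparrow13$. The affine part of (11) has the fixed point

$$
w_p=(I-M^2)^{-1}B(p)=\Lambda_p\,(w^1+o(1)),\qquad \Lambda_p=\frac{l\cdot B(13)}{33\,(1-\rho^2)}\to+\infty .
$$

So (11) holds on the unit ball about $w_p$, with $\Lambda=\Lambda_p$. Use the maximum norm in a basis of unit eigenvectors of $M$. On this ball $\Pi$ has Lipschitz constant $\rho^2+O(e^{-c\Lambda_p})$, and it moves the centre by $O(e^{-c\Lambda_p})$. But $1-\rho^2$ is a fixed positive multiple of $1/\Lambda_p$. So, for $p$ close to 13, $\Pi$ is a contraction of the ball into itself. Its fixed point gives an interior periodic orbit, which tends to the heteroclinic cycle as $p\uparrow13$.

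This orbit satisfies (R1) by (b), and (R2) because $\Pi$ is a contraction. Each of its analytic arcs follows a piece of the edge $1\to2$ or $3\to4$, along which $r$ and $d$ are strictly monotone. Also $d<\zeta_1$ by (a). So (R3) holds, and the orbit is regular.

**(f) Conclusion.** Applying Lemma 3.2 $n-4$ times gives a regular orbit with $n$ species and all $\alpha_i\in J'$. Proposition 2.1 then gives Theorem 1.2. ∎

*Proof of Corollary 1.3.* On the orbit just constructed, species 1 is always limited by $R$, and every species other than 1 and 3 crosses its switching set. So $n-1\ge h-1$ species are strictly limited by $R$ at some time. This remains true for the nearby orbit of (1) obtained in Appendix A.

Replace $R$ by $h-1$ resources, each with supply $R^0$ and coefficients $b_i$. Assign one of these copies to each species, so that every copy is assigned to at least one species other than 3. Give species $i$ the half-saturation constant $L_i$ for its own copy and $2L_i$ for the others. On the invariant set where the copies agree, the dynamics is unchanged. Their differences decay like $e^{-Dt}$, so Step 4 of Appendix A gives asymptotic stability. ∎

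## 6 Discussion

**Where the equilibrium theory fails.** Zero-growth curves and consumption vectors determine which species can invade an equilibrium. They do not determine which of two invaders arrives first. In Theorem 1.1 the stable pair $\{2,4\}$ is one invasion away from both $E_2$ and $E_4$. On the orbits of part (c), that invasion is overtaken every time, and by a growing margin.

**What makes the coexistence stable.** The characteristic matrix locates the bifurcation at $p=13$, but it does not decide whether the periodic orbit is stable. That depends on the connections. In (12) the right sign comes from two asymmetries: species 3 and 4 respond slightly faster than species 1 and 2, and $R$ is drawn down much further below its supply than $S$. Once the oscillation exists, it provides a continuum of possible invaders, distinguished by the resource ratio at which their limiting resource changes. Lemma 3.2 shows that finitely many residents never exhaust it.

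**Biological implications.** A constant environment with two limiting nutrients does not by itself bound diversity, and competitive oscillations are not evidence of a third limiting nutrient. On the other hand, the species added by Lemma 3.2 are rare and their traits are closely matched to the community. The theorem does not say that such communities are common in nature.

**Open questions.**

- Does Theorem 1.2 hold with all $m_i$ exactly equal, as they are in Theorem 1.1?
- Can (1) have a chaotic attractor?
- Can large communities on two resources arise through successive invasions by randomly drawn species?

## Appendix A. Proof of Proposition 2.1

*1. Scaling.* For small $\varepsilon>0$ take $D=1$, $S^0=2$, $a_i=1$, and

$$
\begin{gathered}
R^0=1+q,\qquad b_i=q-\varepsilon e_i,\qquad m_i=\frac1{1-\alpha_i},\\
K_i=(m_i-1)(1+\varepsilon\lambda_i),\qquad L_i=(m_i-1)(1+\varepsilon\mu_i).
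\end{gathered}\tag{13}
$$

All these numbers are positive. Write $S=1+\varepsilon s$, $R=1+\varepsilon r$ and $g_i^\varepsilon=(G_i-1)/\varepsilon$. Then $g_i^\varepsilon$ is the minimum of

$$\frac{(m_i-1)(s-\lambda_i)}{m_i+\varepsilon\bigl((m_i-1)\lambda_i+s\bigr)}$$

and the same expression in $(r,\mu_i)$. On bounded sets these two functions are $O(\varepsilon)$-close in $C^1$ to $\alpha_i(s-\lambda_i)$ and $\alpha_i(r-\mu_i)$.

On $\{Z=0\}$ we have $\sum N_i=1-\varepsilon s$. Put $x=N/\sum N_i$, so that $r=qs+(1-\varepsilon s)\,e\cdot x$. In the slow time $\varepsilon t$, which we again call $t$, system (1) becomes

$$
\dot x_i=x_i(g_i^\varepsilon-\bar g),\qquad \varepsilon\dot s=-(1-\varepsilon s)\,\bar g,\qquad \bar g=\sum_jx_jg_j^\varepsilon=H(x,s)+O(\varepsilon). \tag{14}
$$

Let $\hat s(x)$ be the zero of $H(x,\cdot)$. Let the regular orbit have period $T$, and let $\Pi$ be its return map on a hyperplane section $\Sigma$ through a point $x^*$. Put $z^*=(x^*,\hat s(x^*))$. Below, *the limit* means that $\varepsilon\to0$, that $(q,\alpha_i,\lambda_i,\mu_i,e_i)$ tend to their given values, and that the initial points tend to $z^*$.

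*2. Convergence of solutions.* Since $\hat s$ is Lipschitz and the slope of $H$ in $s$ is bounded below, almost everywhere

$$\frac d{dt}|s-\hat s(x)|\le-\frac c\varepsilon|s-\hat s(x)|+O(1).$$

So $|s-\hat s(x)|$ never exceeds its initial value by more than $O(\varepsilon)$. By Gronwall's inequality, solutions of (14) converge in the limit to the regular orbit, uniformly on $[0,T+1]$. Hence the return map $\mathcal P$ of (14) to $\Sigma\times\mathbb R$ is defined on a fixed neighbourhood of $z^*$, and $\mathcal P(z^*)\to z^*$.

*3. Contraction.* Take any sequence, tending to the limit, of pairs of solutions with distinct initial points on the section. Let $(X,\sigma)$ be the difference of a pair divided by its initial distance. A difference of two minima is a convex combination of the differences of their branches. So

$$\dot X=A_1X+A_2\sigma,\qquad\varepsilon\dot\sigma=A_3X-A_4\sigma,$$

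with uniformly bounded measurable coefficients and $A_4\ge c>0$. Away from the finitely many switching times of the regular orbit, the coefficients converge locally uniformly to the corresponding partial derivatives at $\varepsilon=0$. Variation of constants gives

$$|\sigma(t)|\le|\sigma(0)|e^{-ct/\varepsilon}+\text{const}\cdot\max_{[0,t]}|X|. \tag{15}$$

By Gronwall's inequality, $(X,\sigma)$ is bounded, and so $X$ is uniformly Lipschitz. Pass to a subsequence along which $X$ converges uniformly, say to $X_\infty$. For $t>0$ away from the switching times, $\sigma$ then converges locally uniformly to $\hat s'(x)X_\infty$, the limit of $A_3X/A_4$. By dominated convergence, $X_\infty$ solves the variational equation of (2).

Applying (15) to a solution and its time shifts shows that $\dot s$ is bounded near $t=T$, because $\dot s(0)=O(1/\varepsilon)$. By transversality, the normalised difference of the two return times converges to a linear function of $X_\infty(T)$. So the normalised difference of the two images under $\mathcal P$ has $x$-component tending to $\Pi'(x^*)X_\infty(0)$. Its $s$-component has modulus at most $C_0|X_\infty(0)|+o(1)$, with $C_0$ independent of the sequence.

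The sequence was arbitrary. Hence for each $\eta>0$, sufficiently near the limit, two points of the section with difference $(\delta x,\delta s)$ have images whose difference satisfies

$$
|\delta\mathcal P_x-\Pi'(x^*)\,\delta x|\le\eta\,(|\delta x|+|\delta s|),\qquad
|\delta\mathcal P_s|\le C_0|\delta x|+\eta\,(|\delta x|+|\delta s|).
$$

By (R2), choose a norm with $\|\Pi'(x^*)\|<1$. On the section use the norm $\|\delta x\|+c_0|\delta s|$, taking first $c_0$ and then $\eta$ small. Then $\mathcal P$ has Lipschitz constant at most some $\vartheta<1$ on a fixed ball about $z^*$. By Step 2 it maps this ball into itself. So it has an attracting fixed point $z_\varepsilon$, for all small $\varepsilon$ and all parameters of (2) in a fixed neighbourhood of the given ones. The resulting periodic orbit has all species positive.

*4. Stability in the full space.* Fix $\varepsilon$, and extend the section to $Z\ne0$. The return map of (1) is Lipschitz, and it multiplies $Z$ by a factor at most $\frac12$. So it sends $(z,Z)$ to a point $(z',Z')$ with

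$$\|z'-z_\varepsilon\|\le\vartheta\|z-z_\varepsilon\|+\text{const}\cdot|Z|,\qquad|Z'|\le\tfrac12|Z| .$$

Hence the periodic orbit is orbitally asymptotically stable for (1).

*5. Openness.* For fixed $\varepsilon$, the formulas (13) are continuously invertible. So they map a neighbourhood of the given $(q,\alpha_i,\lambda_i,\mu_i,e_i)$ onto an open set of $(R^0,m_i,K_i,L_i,b_i)$. Every system (1) can be normalised to $D=1$, $S^0=2$, $a_i=1$ by rescaling $t$, $S$ and the $N_i$. This normalisation is continuous in the parameters and preserves $m_i/D$. So the conclusion holds on an open set in the full parameter space. ∎

## References

Armstrong, R. A. and McGehee, R. (1976). Coexistence of species competing for shared resources. *Theor. Popul. Biol.* 9, 317–328.

Beldiman, M.-M. and Halanay, A.-D. (2026). A five-species counterexample to the Hofbauer–Kon–Saito conjecture on qualitative permanence. arXiv:2610.38374.

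Brannath, W. (1994). Heteroclinic networks on the tetrahedron. *Nonlinearity* 7, 1367–1384.

Butler, G. J. and Waltman, P. (1981). Bifurcation from a limit cycle in a two predator–one prey ecosystem modeled on a chemostat. *J. Math. Biol.* 12, 295–310.

Butler, G. J. and Wolkowicz, G. S. K. (1987). Exploitative competition in a chemostat for two complementary, and possibly inhibitory, resources. *Math. Biosci.* 83, 1–48.

Hofbauer, J. (1994). Heteroclinic cycles in ecological differential equations. *Tatra Mt. Math. Publ.* 4, 105–116.

Hsu, S.-B., Cheng, K.-S. and Hubbell, S. P. (1981). Exploitative competition of microorganisms for two complementary nutrients in continuous cultures. *SIAM J. Appl. Math.* 41, 422–444.

Huisman, J., Johansson, A. M., Folmer, E. O. and Weissing, F. J. (2001). Towards a solution of the plankton paradox: the importance of physiology and life history. *Ecol. Lett.* 4, 408–411.

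Huisman, J. and Weissing, F. J. (1999). Biodiversity of plankton by species oscillations and chaos. *Nature* 402, 407–410.

León, J. A. and Tumpson, D. B. (1975). Competition between two species for two complementary or substitutable resources. *J. Theor. Biol.* 50, 185–201.

Li, B. and Smith, H. L. (2001). How many species can two essential resources support? *SIAM J. Appl. Math.* 62, 336–366.

Li, B. and Smith, H. L. (2003). Periodic coexistence of four species competing for three essential resources. *Math. Biosci.* 184, 115–135.

Melbourne, I. (1991). An example of a non-asymptotically stable attractor. *Nonlinearity* 4, 835–844.

Scheel, A. and Chossat, P. (1992). Bifurcation d'orbites périodiques à partir d'un cycle homocline symétrique. *C. R. Acad. Sci. Paris Sér. I* 314, 49–54.

Tikhonov, A. N. (1952). Systems of differential equations containing small parameters in the derivatives. *Mat. Sb.* 31(73), 575–586.

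Tilman, D. (1982). *Resource Competition and Community Structure.* Princeton University Press.

Wang, Y., Wu, H. and Ruan, S. (2012). Periodic orbits near heteroclinic cycles in a cyclic replicator system. *J. Math. Biol.* 64, 855–872.
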